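# A short proof of the Morse index and multiplicity bounds for the volume spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Li proved that in every dimension $n+1\ge3$ the $p$-width is realized by a minimal hypersurface with optimal regularity and Morse index at most $p$, whose components of multiplicity at least three are stable. His proof rests on hierarchical deformations and on a restrictive min-max theory. We give a proof that uses neither. The first is replaced by a sequence of small moves controlled by Taylor's formula. The second is replaced by ordinary min-max on the disjoint union of the manifold and a small round sphere.

## 1. Introduction

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $n+1\ge3$. Homology and cohomology have $\mathbb Z_2$ coefficients. Let $\mathcal Z$ be the space of mod 2 $n$-boundaries in $M$, with the $\mathbf F$-metric, and let $\lambda\in H^1(\mathcal Z)$ be Almgren's class. A *$p$-sweepout* is a continuous map $\Phi$ from a finite complex to $\mathcal Z$ with $\Phi^*\lambda^p\neq0$. The *$p$-width* $\omega_p\in(0,\infty)$ is the infimum of $\max_x\mathbf M(\Phi(x))$ over all $p$-sweepouts.

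A minimal hypersurface $\Sigma$ has *optimal regularity* if it is smooth and embedded outside a closed set of Hausdorff dimension at most $n-7$, which is empty if $n\le6$. Its *index* is the largest dimension of a space of smooth vector fields on $M$ on which the second variation of its area is negative definite. It is *stable* if its index is zero. A hypersurface that is $k$-unstable in the sense of [MN1, L1] has index at least $k$, as one sees by differentiating the defining family of diffeomorphisms. So the bounds below also hold with the definitions of [L1].

**Theorem** (Li [L1]). *For every $p\geq1$ there is a stationary integral varifold $V=\sum_{i=1}^l m_i|\Sigma_i|$, where the $\Sigma_i$ are disjoint connected minimal hypersurfaces with optimal regularity, such that*

1. $\sum_i m_i\operatorname{area}(\Sigma_i)=\omega_p$;
2. $\sum_i\operatorname{index}(\Sigma_i)\le p$;
3. *every $\Sigma_i$ with $m_i\ge3$ is stable.*

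This contains both the "Morse Index Bound" and the "Improved Morse Index Bound" of [L1].

**Previous results.** For $n+1\le7$, the index bound is due to Marques and Neves [MN1], and the work of Zhou [Z] gives (3) even for $m_i\ge2$. Both use bumpy metrics. In all dimensions, (1) and (2) also follow from Dey's comparison with the Allen–Cahn theory [D2] and Gaspar's index bound [G].

To my knowledge, Li's is the only proof of the full statement in all dimensions. Its two techniques remain in use: see [GT] for hierarchical deformations and [CL] for restrictive min-max.

**What is new.** Following Zhou and Li, we obtain $V$ as a limit of hypersurfaces of constant mean curvature $c\to0$. The construction of these hypersurfaces is new and has two parts.

* **Lemma 2** removes all critical points of high index at once. It replaces Sections 3 and 4 of [L1]. It needs no gradient flow, no induction over skeleta, and no compactness of the set of critical points.
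* **Proposition 4** produces an ordinary relative homotopy class with at most $p$ parameters and width close to $\omega_p$. It replaces Sections 2.3 and 5.2 of [L1]. No energy bound is imposed on homotopies, and the Almgren–Pitts theorem for the area functional is not needed.

We use no result of [L1]. The min-max results quoted in Section 2 say nothing about the Morse index or about $\omega_p$.

## 2. Background

### Notation

Let $N^{n+1}$ be a closed Riemannian manifold, possibly disconnected. Let $\mathbf F$ be Pitts' metric on $n$-varifolds, summed over the components of $N$. It bounds the difference of the masses on each component. Give the space $\mathcal C(N)$ of Caccioppoli sets the metric
$$\mathbf F(\Omega,\Omega')=\operatorname{Vol}(\Omega\triangle\Omega')+\mathbf F(|\partial\Omega|,|\partial\Omega'|).$$
All maps into $\mathcal C(N)$ are continuous for this metric. Write $P$ for perimeter, and put
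$$\mathcal A^c(\Omega)=P(\Omega)-c\operatorname{Vol}(\Omega).$$

A *cubical pair* $(X,Z)$ in $I^m=[0,1]^m$ is a pair of subcomplexes $Z\subset X$ of a triadic subdivision of $I^m$. Given $\Phi_0:X\to\mathcal C(N)$, let $\Pi$ be the set of sequences $\{\Phi_i\}$ for which there are homotopies $H_i$ from $\Phi_0$ to $\Phi_i$ with
$$\sup\{\mathbf F(H_i(x,\tau),\Phi_0(x)) : x\in Z,\ \tau\in I\}\to0. \tag{2.1}$$
The *width* is
$$L=\inf_{\{\Phi_i\}\in\Pi}\ \limsup_i\ \max_X\mathcal A^c(\Phi_i).$$
A *min-max sequence* is one that attains this infimum; one exists by a diagonal argument. Its *critical set* consists of the varifold limits of $|\partial\Phi_{i_j}(x_j)|$, where $i_j\to\infty$ and $\mathcal A^c(\Phi_{i_j}(x_j))\to L$.

For $c>0$, a *$c$-hypersurface* is a hypersurface $\Sigma$ of constant mean curvature $c$ with optimal regularity, as in [D1, Definition 3.1]. Thus $|\Sigma|$ has bounded first variation, and $\operatorname{sing}\Sigma$ is closed of dimension at most $n-7$. The rest, $\operatorname{reg}\Sigma$, consists locally of one smooth sheet, or of two sheets that touch along a null set without crossing.

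We regard $\operatorname{reg}\Sigma$ as an immersed manifold. We call $\Sigma$ *stable in $B$* if
$$Q(\varphi)=\int|\nabla\varphi|^2-\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)\varphi^2\ \ge0$$
for all $\varphi$ on this manifold with compact support over $B$.

We use the standard cutoffs. Let $\Sigma$ be a compact minimal hypersurface or $c$-hypersurface, and let $F$ be the union of a finite set and a closed $\mathcal H^{n-2}$-null set. By the monotonicity formula there are smooth $\eta_k:N\to[0,1]$, vanishing near $F$, with
$$\int_\Sigma(1-\eta_k)^2+|\nabla\eta_k|^2\to0. \tag{2.2}$$

The notion of a varifold that is *$c$-almost minimizing* ($c$-a.m.) in an open set is that of [ZZ, §5]. It passes to open subsets, and otherwise we use it only through Theorems A and B.

A *$J$-chain* is a family of concentric annuli $\{r_l<d(x,\cdot)<2r_l\}$, $l=1,\dots,J$, with $r_{l+1}<r_l/100$. We require $10r_1$ to be less than the injectivity radius of the component containing $x$.

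### Quoted results

**Theorem A** (existence; Pitts [P, 4.10], Zhou [Z, §1]). *There is $J=J(m)$ with the following property. Let $(X,Z)$ be a cubical pair in $I^m$, let $c>0$, and suppose $L>\max\{0,\max_Z\mathcal A^c(\Phi_0)\}$. Then the critical set of every min-max sequence contains a varifold that*

* *has $c$-bounded first variation,*
* *is $c$-a.m. in all sufficiently small annuli about each point, and*
* *is $c$-a.m. in at least one annulus of every $J$-chain.*

This is the existence half of the proof of [Z, Theorem 1.7], rather than a separately numbered statement there. Three comments on its formulation are in order.

* This half uses neither the dimension bound nor the genericity of the prescribing function in [Z]. It is applied with constant $c$, in all dimensions and with the above class $\Pi$, in [D1, Theorem 3.5].
* The clause on chains is what Pitts' combinatorial argument proves, and the clause on small annuli is deduced from it. The argument is carried over to prescribed mean curvature in [Z, Theorem 1.16]. For explicit versions with chains, see [L2, Lemma 3.2] for area and [Wa] for prescribed mean curvature.
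* Connectedness of $N$ plays no role. Tightening is done by vector fields, Pitts' deformations take place in annuli, and discretization and interpolation apply to each component separately.

**Theorem B** (regularity and replacements; Zhou–Zhu [ZZ, §§5–6], and Dey [D1, proof of Theorem 3.5] in all dimensions). *Let $V$ have $c$-bounded first variation, and let $U\subset N$ be open.*

1. *If $V$ is $c$-a.m. in all sufficiently small annuli about each point of $U$, then in $U$ it is a $c$-hypersurface with multiplicity one.*
2. *If $V$ is $c$-a.m. in $U$ and $B\Subset U$ is a ball, then there is a varifold $V^*$ with $c$-bounded first variation that is $c$-a.m. in $U$, equals $V$ outside $\overline B$, and is a stable $c$-hypersurface in $B$.*

**Theorem C** (compactness; [SS, BW, BCW], stated in [D1, Theorem 3.3]). *Let $\Gamma_j$ be stable $c_j$-hypersurfaces in an open set, with $c_j\to0$ and $|\Gamma_j|\to V$. Then $\operatorname{spt}\|V\|$ is a minimal hypersurface with optimal regularity there. The convergence is smooth, with multiplicity, on compact subsets of its regular part.*

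Theorem C requires stability of the immersion, and ambient vector fields cannot move touching sheets apart. We get the required stability from the usual replacement argument.

**Lemma 1.** *Let $M$ be a component of $N$. There is $\rho>0$, depending only on $M$, such that the following holds for $0<c\le1$. If a $c$-hypersurface $\Sigma\subset N$ is $c$-a.m. in an open set $U\subset M$, then it is stable in every ball $B\Subset U$ of radius less than $\rho$.*

*Proof.* Choose $\rho<1/2$ so that, for every $x\in M$, the function $f=\frac12d(x,\cdot)^2$ is smooth with $\nabla^2f\ge\frac12g$ on $B_\rho(x)$. Take $x$ to be the center of $B$. Then $\Delta_\Sigma f\ge n/2-c\rho>0$ in $\overline B$. Integrating against the cutoffs (2.2) shows that no component $\Gamma$ of $\operatorname{reg}\Sigma$ lies in $\overline B$.

By Theorem B, the replacement $V^*$ of $|\Sigma|$ in $B$ is a $c$-hypersurface $\Sigma^*$ in all of $N$. Each $\Gamma\setminus\operatorname{sing}\Sigma^*$ is connected, since the removed set is closed and $\mathcal H^{n-1}$-null. It agrees with a sheet of $\Sigma^*$ on a nonempty open set outside $\overline B$. By unique continuation it is contained in $\operatorname{reg}\Sigma^*$.

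So $Q(\varphi)\ge0$ for test functions on $\operatorname{reg}\Sigma\cap B$ that vanish near $\operatorname{sing}\Sigma^*$. By (2.2) this holds for all test functions. ∎

## 3. Avoiding high index

Fix $p\ge1$. For smooth vector fields $\xi=(\xi_0,\dots,\xi_p)$ on $N$ and $v\in\mathbb R^{p+1}$, let $\phi^\xi_v$ be the time-one flow of $\sum v_a\xi_a$. Put
$$E^\xi_\Omega(v)=\mathcal A^c(\phi^\xi_v(\Omega)).$$
The set $\phi_v^\xi(\Omega)$ depends continuously on $(\Omega,v)$. By the area formula, so do the $v$-derivatives of $E^\xi_\Omega$.

Call a varifold $V$ *bad* (for $\mathcal A^c$) if there are $\xi$ and $r\in(0,1]$ such that
$$D^2E^\xi_\Omega(v)\le-2r\,\mathrm{Id}\qquad\text{whenever } |v|\le r\text{ and }\mathbf F(|\partial\Omega|,V)<3r. \tag{3.1}$$

To exclude a bad varifold from the critical set, we do not need to push nearby slices out of its neighborhood. It is enough to lower their energy by some amount independent of $i$. Arbitrarily small moves achieve this, and small moves can simply be composed.

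The dimension count below is the one used in [MN1]. The use of small second-order steps is in the spirit of Fang and Ghoussoub [FG].

**Lemma 2.** *Suppose $\dim X\le p$ and $L>\max_Z\mathcal A^c(\Phi_0)$. Given a min-max sequence $\{\Phi_i\}$ and $\varepsilon>0$, there is a min-max sequence $\{\Psi_i\}$ whose critical set contains no bad varifold, and such that*
$$\mathbf F(|\partial\Psi_i(x)|,|\partial\Phi_i(x)|)\le\varepsilon\quad\text{for all } i,x.$$

*Proof.* We may assume that bad varifolds exist. The space of varifolds is separable. So the bad ones are covered by a sequence of open balls $B_k=B(V_k,r_k)$, $k\ge1$, where $(V_k,\xi^k,r_k)$ satisfies (3.1). Write $\phi^k$ and $E^k$ for the objects associated with $\xi^k$.

Masses are bounded on $3B_k$, so there is $\delta_k\in(0,r_k]$ such that
$$\mathbf F((\phi^k_v)_\#W,W)\le2^{-k}\min\{\varepsilon,r_1,\dots,r_k\}\qquad\text{for }W\in3B_k,\ |v|\le\delta_k. \tag{3.2}$$
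Fix $a,b$ with $\max_Z\mathcal A^c(\Phi_0)<a<b<L$. Choose continuous $\chi_k:\mathcal C(N)\to[0,1]$ such that

* $\chi_k(\Omega)=1$ if $|\partial\Omega|\in2B_k$ and $\mathcal A^c(\Omega)\ge b$;
* $\chi_k(\Omega)=0$ if $|\partial\Omega|\notin3B_k$ or $\mathcal A^c(\Omega)\le a$.

*The $k$-th move.* Fix $i$, and let $\Phi:X\to\mathcal C(N)$ be any map. Define $G:X\to\mathbb R^{p+1}$ by $G(x)=\nabla E^k_{\Phi(x)}(0)$. Since $\dim X\le p$, there is a continuous nowhere zero $G'$ with $|G-G'|\le i^{-2}$: take a piecewise linear approximation of $G$ and subtract a small vector outside its image. Set
$$v(x)=-\delta_k\,\chi_k(\Phi(x))\frac{G'(x)}{|G'(x)|},\qquad\Phi'(x)=\phi^k_{v(x)}(\Phi(x)).$$
Scaling $v$ gives a homotopy from $\Phi$ to $\Phi'$. Since $G\cdot v\le i^{-2}$, Taylor's formula and (3.1) give
$$\mathcal A^c(\Phi'(x))\le\mathcal A^c(\Phi(x))+i^{-2}-r_k\delta_k^2\,\chi_k(\Phi(x))^2. \tag{3.3}$$

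*The new sequence.* Let $\Psi_i$ be the result of applying moves $1,\dots,i$ to $\Phi_i$, in this order. For large $i$ we have $\mathcal A^c(\Phi_i)<a$ on $Z$, so nothing moves there. Hence $\{\Psi_i\}\in\Pi$. By (3.3), $\mathcal A^c(\Psi_i)\le\mathcal A^c(\Phi_i)+1/i$, so $\{\Psi_i\}$ is a min-max sequence. The distance bound follows from (3.2).

Suppose $|\partial\Psi_i(x)|\in B_k$ and $i\ge k$. By (3.2), moves $k,\dots,i$ displaced this slice by at most $r_k$ in total. So just before move $k$ it lay in $2B_k$. At that moment either its energy was below $b$, or $\chi_k$ was equal to $1$. By (3.3),
$$\mathcal A^c(\Psi_i(x))\le\max\Big\{b,\ \max_X\mathcal A^c(\Phi_i)-r_k\delta_k^2\Big\}+\frac1i .$$
For fixed $k$, the right side has upper limit less than $L$. So the critical set misses every $B_k$. ∎

## 4. A relative min-max problem near the level $\omega_p$

Write $\omega=\omega_p$ and $\mathcal C=\mathcal C(M)$. Put $\mathcal C^t=\{P<t\}\subset\mathcal C$ and $\mathcal Z^t=\{\mathbf M<t\}\subset\mathcal Z$. Fix $\varepsilon>0$.

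**Lemma 3.** *At least one of the following holds.*

* **(I)** *The map $H_p(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)\to H_p(\mathcal C,\mathcal C^\omega)$ is nonzero.*
* **(II)** *$H_k(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)\ne0$ for some $0\le k<p$.*

*Proof.* The boundary map $\partial:\mathcal C\to\mathcal Z$ is a double cover ([MN2, §5], [D1, §2.3]). Its transfer sequence [H, §2.B] contains the exact segments
$$H_k(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)\xrightarrow{\ \partial_*\ }H_k(\mathcal Z^{\omega+\varepsilon},\mathcal Z^\omega)\longrightarrow H_{k-1}(\mathcal Z^{\omega+\varepsilon},\mathcal Z^\omega).$$
Suppose (II) fails. By induction the middle group vanishes for $k<p$, so $\partial_*$ is onto for $k=p$.

By the definition of $\omega$, the class $\lambda^p$ vanishes on $H_p(\mathcal Z^\omega)$ but is nonzero on some $\gamma\in H_p(\mathcal Z^{\omega+\varepsilon})$. So $\gamma$ has nonzero image in $H_p(\mathcal Z,\mathcal Z^\omega)$. Any $\partial_*$-preimage of the relative class of $\gamma$ therefore has nonzero image in $H_p(\mathcal C,\mathcal C^\omega)$. ∎

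In case (I) we can run min-max directly. In case (II) the class might be destroyed by a homotopy through sets of large perimeter. But then we have a spare parameter, and we use it to sweep out a small sphere.

Let $S$ be the round $(n+1)$-sphere whose equator has area $\varepsilon$, and put
$$N=M\sqcup S.$$
For $s\in I$, let $D_s\subset S$ be the cap about a fixed pole with volume $s\operatorname{Vol}(S)$. Then $P(D_s)\le P(D_{1/2})=\varepsilon$. By the isoperimetric inequality, $D_s$ has the least perimeter among subsets of $S$ of its volume.

**Proposition 4.** *There are a cubical pair $(X,Z)$ in $I^{2p+1}$ with $\dim X\le p$, a map $\Phi_0:X\to\mathcal C(N)$, and a number $t\ge\omega$ such that:*

* **(a)** *each $\Phi_0(x)\cap S$ is one of the caps $D_s$;*
* **(b)** *$P(\Phi_0)<t$ on $Z$, and $P(\Phi_0)<\omega+2\varepsilon$ on $X$;*
* **(c)** *every $\{\Phi_i\}\in\Pi$ satisfies $\max_XP(\Phi_i)\ge t$ for all large $i$.*

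*Proof.* Every class in $H_k(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)$ has the form $f_*\alpha$, where
$$f:(K,K_0)\to(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega),\qquad\alpha\in H_k(K,K_0),$$
and $(K,K_0)$ is a cubical pair in $I^{2k+1}$ of dimension at most $k$.

Indeed, the class is carried by a finite simplicial pair of dimension $k$, which embeds piecewise linearly in $I^{2k+1}$. Extend the map by a neighborhood retraction. Replace each member of the pair by the union of the cubes of a fine subdivision that meet it; this is allowed because $\mathcal C^\omega$ is open. Then pass to $k$-skeleta. (This thickening is from [L2]. It also shows that $\omega_p$ is unchanged if domains are restricted to subcomplexes of $I^{2p+1}$, as they are in [L1].)

Represent in this way a class supplied by Lemma 3. Given a sequence $\{\Phi_i\}$, write $f_i(x)=\Phi_i(x)\cap M$.

*Case (I).* Take $(X,Z)=(K,K_0)$, $\Phi_0=f\sqcup D_0$ and $t=\omega$. Then (a) and (b) hold. Let $\{\Phi_i\}\in\Pi$. By (2.1), for large $i$ the map $f_i$ is homotopic to $f$ as a map of pairs $(X,Z)\to(\mathcal C,\mathcal C^\omega)$. So it is nonzero on $H_p$, and its image is not contained in $\mathcal C^\omega$. This proves (c).

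*Case (II).* Take
$$X=K\times I,\qquad Z=(K_0\times I)\cup(K\times\{0,1\}),\qquad\Phi_0(y,s)=f(y)\sqcup D_s,\qquad t=\omega+\varepsilon .$$
Then $\dim X\le k+1\le p$, and (a) and (b) hold.

Suppose that $\{\Phi_i\}\in\Pi$ and that $P(\Phi_i)<\omega+\varepsilon$ on $X$ for arbitrarily large $i$. For such $i$, put
$$\sigma(x)=\frac{\operatorname{Vol}(\Phi_i(x)\cap S)}{\operatorname{Vol}(S)},\qquad W=\{x\in X:P(f_i(x))<\omega\}.$$
Then $f_i$ maps $(X,W)$ to $(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)$. By (2.1), if $i$ is large:

* $K_0\times I\subset W$;
* $\sigma<\frac12$ on $K\times\{0\}$, and $\sigma>\frac12$ on $K\times\{1\}$;
* $f_i(\cdot,0)$ is homotopic to $f$ as a map $(K,K_0)\to(\mathcal C^{\omega+\varepsilon},\mathcal C^\omega)$.

Where $\sigma=\frac12$, the part of $\Phi_i$ in $S$ has perimeter at least $\varepsilon$. Hence $\{\sigma=\frac12\}\subset W$. So the open sets
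$$U_0=W\cup\{\sigma<\tfrac12\},\qquad U_1=W\cup\{\sigma>\tfrac12\}$$
cover $X$ and intersect in $W$. By Mayer–Vietoris,
$$H_k(X,W)=H_k(U_0,W)\oplus H_k(U_1,W).$$

The copies of $\alpha$ in $K\times\{0\}$ and $K\times\{1\}$ define the same class in $H_k(X,W)$, because $K_0\times I\subset W$. This class lies in both summands, so it is zero. But $f_i$ maps it to $f_*\alpha\neq0$. This contradiction proves (c). ∎

## 5. Proof of the Theorem

### Step 1. Approximation

Let $\varepsilon\in(0,1)$, and take $N,X,Z,\Phi_0,t$ from Proposition 4. By (b) and (c),
$$t-c\operatorname{Vol}(N)\le L\le\omega+2\varepsilon .$$
Choose $c\in(0,\varepsilon)$ so small that
$$c\operatorname{Vol}(N)\le\varepsilon\qquad\text{and}\qquad t-c\operatorname{Vol}(N)>\max\{0,\max_ZP(\Phi_0)\}.$$
Then the hypotheses of Theorem A and Lemma 2 hold.

Let $R:\mathcal C(N)\to\mathcal C(N)$ replace $\Omega\cap S$ by the cap $D_s$ of the same volume. This map is continuous, does not increase $\mathcal A^c$, and fixes the compact set $\Phi_0(X)$ pointwise. So it takes min-max sequences to min-max sequences. We may therefore start with a min-max sequence all of whose slices have perimeter at most $\varepsilon$ in $S$.

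Apply Lemma 2, and then Theorems A and B. We obtain a $c$-hypersurface in $N$ whose varifold $V_\varepsilon$ is not bad and satisfies
$$L\le\|V_\varepsilon\|(N)\le L+\varepsilon,\qquad\|V_\varepsilon\|(S)\le2\varepsilon .$$
Its part $\Gamma_\varepsilon$ in $M$ thus has area within $3\varepsilon$ of $\omega$. With $J=J(2p+1)$, Lemma 1 gives:

> (∗) Every $J$-chain in $M$ contains an annulus $U$ such that $\Gamma_\varepsilon$ is stable in all balls $B\Subset U$ of radius less than $\rho$.

Neither $J$ nor $\rho$ depends on $\varepsilon$.

Choose $\varepsilon_j\to0$, and write $\Gamma_j$ and $c_j$ for the corresponding hypersurfaces and mean curvatures. By Allard's compactness theorem [A], a subsequence of $|\Gamma_j|$ converges to a stationary integral varifold $V$ in $M$ with $\|V\|(M)=\omega$.

### Step 2. Index

We claim that the second variation of $V$ is not negative definite on any $(p+1)$-dimensional space of vector fields.

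Suppose it is, and let $\xi$ be a basis of that space. By continuity there is $r\in(0,1]$ such that the Hessian of $v\mapsto\|(\phi_v^\xi)_\#W\|(M)$ is at most $-3r\,\mathrm{Id}$ whenever $|v|\le r$ and $\mathbf F(W,V)<4r$. The Hessian of $v\mapsto\operatorname{Vol}(\phi^\xi_v(\Omega))$ on $|v|\le r$ is bounded independently of $\Omega\subset M$.

Extend $\xi$ by zero to the sphere. Since $c_j\to0$, the varifold $V_{\varepsilon_j}$ satisfies (3.1) for large $j$. So it is bad, contrary to Step 1.

### Step 3. Regularity

We use chains of annuli to obtain compactness, as in [L2]. Fix a countable base for $M$ consisting of balls of radius less than $\rho$. Pass to a subsequence so that, in each of these balls, $\Gamma_j$ is either stable for all large $j$ or unstable for all large $j$. Let $Y$ be the set of points that lie in no ball of the first kind.

The set $Y$ is finite. Otherwise there is a $J$-chain, centered at an accumulation point of $Y$, each of whose annuli meets $Y$. Each annulus then compactly contains a ball of the second kind. This contradicts (∗) for large $j$.

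By Theorem C, $\Sigma=\operatorname{spt}\|V\|$ has optimal regularity in $M\setminus Y$, and $\Gamma_j$ converges smoothly on compact subsets of $\operatorname{reg}\Sigma\setminus Y$. It remains to treat the points of $Y$.

* If $n\ge7$, adding finitely many points to the singular set does not affect optimal regularity.
* If $n\le6$, then $\Sigma$ is stable in a punctured ball about each point of $Y$. Otherwise there would be $p+1$ disjointly supported fields with negative second variation, contrary to Step 2. In these dimensions, isolated singularities of stationary integral varifolds with stable regular part are removable [SS, Wi].

So $\Sigma$ has optimal regularity in $M$.

By monotonicity, $\Sigma$ has finitely many components $\Sigma_i$. By Ilmanen's theorem [I, Theorem A(ii)], a connected stationary hypersurface with $\mathcal H^{n-2}$-null singular set has connected regular part. The constancy theorem then gives $V=\sum m_i|\Sigma_i|$, which proves (1).

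The $\Sigma_i$ have disjoint neighborhoods. Cutting off vector fields to these neighborhoods, we obtain (2) from Step 2.

### Step 4. Multiplicity

This is the Jacobi field argument of [Z, L1]. Suppose $m_i\ge3$. Let $\widehat\Sigma$ be the unit normal bundle of $\operatorname{reg}\Sigma_i\setminus Y$, which is a two-sided double cover. Let $D\Subset\widehat\Sigma$ be open and connected.

For large $j$, the part of $\Gamma_j$ near $D$ consists of $m_i$ distinct ordered normal graphs over $D$, which tend smoothly to zero. Each graph has mean curvature $c_j$ or $-c_j$ with respect to the upward normal. Since $m_i\ge3$, two of them have the same mean curvature.

Their difference $w_j\ge0$ is not identically zero. It solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of the Jacobi operator $\Delta+|A|^2+\operatorname{Ric}(\nu,\nu)$. Fix $x_0\in D$. By the Harnack inequality and Schauder estimates, $w_j>0$ and a subsequence of $w_j/w_j(x_0)$ converges to a positive Jacobi field $w$ on $D$. Hence
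$$Q(\varphi)=\int_Dw^2\,|\nabla(\varphi/w)|^2\ge0\qquad\text{for all }\varphi\in C_c^\infty(D).$$

The domain $D$ was arbitrary, and normal fields lift to functions on $\widehat\Sigma$. So the second variation of $\Sigma_i$ is nonnegative along every vector field that vanishes near $\operatorname{sing}\Sigma_i\cup Y$.

Finally, let $\zeta$ be any smooth vector field on $M$. Since $|\Sigma_i|$ is stationary, its second variation along $\zeta$ is the integral of a quadratic form, with bounded coefficients, in $\zeta$ and its tangential derivative. By (2.2), it is the limit of the second variations along $\eta_k\zeta$, which are nonnegative. So $\Sigma_i$ is stable, and (3) holds. ∎
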